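\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Willmore flow with Lipschitz initial data]{Willmore flow with Lipschitz initial data:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koch and Lamm that an entire graph with small Lipschitz norm has a global, unique and analytic evolution under the Willmore flow. Existence, analyticity in space and time, and analytic dependence on the data all follow from one elementary estimate for a power series norm. Uniqueness in the full Koch--Lamm class follows from an energy inequality. Neither singular integrals nor Schauder estimates are needed. The same proof covers the surface diffusion flow.
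\end{abstract}
\maketitle

\section{Introduction}

In this paper we reprove the main theorem of Koch \& Lamm \cite[Theorem 3.1]{KL}, on the Willmore flow of entire graphs with small Lipschitz norm, with all of its conclusions. The corresponding result for the surface diffusion flow \cite[Theorem 3.4]{KL} is obtained at the same time. The separate theorems of \cite{KL} on second order flows are not discussed here.

Both flows are quasilinear perturbations of $u_t+\Delta^2u=0$. One therefore needs a norm in which the Duhamel integral gains four derivatives, and for the supremum norm this fails by a logarithm. Koch \& Lamm use $L^{n+6}$ norms on parabolic cylinders, pointwise kernel bounds and Calder\'on--Zygmund theory on a space of homogeneous type (see also \cite{KL2}). They then obtain analyticity by solving a second equation with additional parameters, following Angenent \cite{An}. Chen, Hu \& Nguyen \cite{CHN} prove well-posedness by a Schauder estimate in time-weighted H\"older spaces, and Giga, G\"o\ss wein \& Katayama \cite{GGK} use Schauder theory for a related flow of curves. In a H\"older framework, analyticity and uniqueness in the larger class of \cite{KL} require further arguments.

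Our observation is that the logarithm disappears if all derivatives are estimated together. Putting either three or five derivatives on the kernel, we bound $\nabla^ku$ in terms of $k^{-1}\nabla^{k-3}f$ and $k\nabla^{k-5}f$, where $f$ is the right hand side. After summation with factorial weights both terms cost the same as $\nabla^{k-4}f$. The resulting norm is submultiplicative, so the nonlinearity needs no estimates, and its finiteness already means analyticity. For uniqueness we use that the difference of two solutions is $O(t^{1/4})$, which is enough to overcome a small multiple of $1/t$ in Gronwall's inequality.

Several ingredients are borrowed. The form \eqref{div} of the equation, the reduction by scaling to the point $(0,1)$ and the use of the implicit function theorem come from \cite{KL}. Power series norms go back to the method of majorants. Complex time, the factorization of the semigroup in Lemma \ref{kernel}, and cutting the Duhamel integral at $(1-\frac1k)t$ are familiar from the Navier--Stokes equations, see Masuda \cite{Ma}, Giga \& Sawada \cite{GS} and Wang, Gao \& Xue \cite{WGX}. Trading one derivative more against one derivative less is the mechanism behind maximal regularity in interpolation spaces \cite{DG}. The Gronwall argument is modelled on Nagumo's criterion \cite{Na}.

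The paper is organized as follows. In section 2 we introduce the norms and estimate the homogeneous linear equation. In section 3 we state the theorem, construct the solution and prove its uniqueness.

\section{Preliminaries}

Tensors carry the Euclidean norm, and $c$ denotes positive constants which depend only on the dimension $n$ and on the equation. We write $\|u_0\|_{C^{0,1}}=\|\nabla u_0\|_{L^\infty(\R^n)}$. Modulo constants, the Lipschitz functions form a Banach space $C^{0,1}(\R^n)$ with this norm.

\subsection{Spaces of analytic functions}
Let $\Sigma=\{t\in\C\setminus\{0\}:|\arg t|<\frac\pi3\}$. We call a function on $\R^n\times\Sigma$ \emph{admissible} if it is smooth, holomorphic in $t$, and real for $t>0$. For $\gamma\ge0$ we set
\[
[f]_\gamma=\sup_{\R^n\times\Sigma}|t|^{\frac\gamma4}|f(x,t)|,\qquad
\|f\|_\gamma=\sum_{k=0}^\infty\frac{[\nabla^kf]_{k+\gamma}}{k!},
\]
and we let $\A_\gamma$ be the space of admissible (scalar or tensor valued) functions with $\|f\|_\gamma<\infty$. This is a real Banach space, since locally uniform limits preserve holomorphy. Leibniz' rule gives $|\nabla^k(fg)|\le\sum_j\binom kj|\nabla^jf||\nabla^{k-j}g|$ and hence
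\begin{equation}\label{alg}
\|fg\|_{\gamma+\gamma'}\le\|f\|_\gamma\|g\|_{\gamma'}.
\end{equation}
In particular, the scalar functions in $\A_0$ form a Banach algebra with unit. Solutions will be measured by
\begin{equation}\label{Z}
\|u\|_Z:=\sum_{j=1}^4\|\nabla^ju\|_{j-1}\le4\sum_{k=1}^\infty\frac{k^4}{k!}[\nabla^ku]_{k-1}.
\end{equation}

\subsection{Biharmonic heat kernel}
For $t\in\Sigma$ let
\[
b(x,t)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi-t|\xi|^4}d\xi,\qquad S(t)g=b(\cdot,t)*g.
\]
Then $b$ is admissible, $\int b(x,t)\,dx=1$ and $S(t+s)=S(t)S(s)$.

\begin{lemma}\label{kernel}
There is $M\ge1$ such that for $t\in\Sigma$, $g\in L^\infty$, $u_0\in C^{0,1}$ and $k\ge1$
\begin{gather}
\|S(t)g\|_{L^\infty}\le M\|g\|_{L^\infty},\qquad
\|S(t)u_0-u_0\|_{L^\infty}\le M|t|^{\frac14}\|u_0\|_{C^{0,1}},\label{k0}\\
\|\nabla^kS(t)g\|_{L^\infty}\le M^k\big(k/|t|\big)^{\frac k4}\|g\|_{L^\infty}.\label{k1}
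\end{gather}
Moreover $Su_0$ is admissible and $\|Su_0\|_Z\le c\|u_0\|_{C^{0,1}}$.
\end{lemma}

\begin{proof}
For $t\in\Sigma$ with $|t|=1$ we have $\operatorname{Re}t\ge\frac12$. So the functions $e^{-t|\xi|^4}$, and with them the functions $b(\cdot,t)$, form a bounded set in the Schwartz class. By scaling, the $L^1$ norms of $b$, $|x|b$ and $\nabla b$ at any $t\in\Sigma$ are at most $M$, $M|t|^{1/4}$ and $M|t|^{-1/4}$. This gives \eqref{k0}, and \eqref{k1} follows from $\nabla^kS(t)=(\nabla S(t/k))^k$. Differentiation under the integral shows that $Su_0$ is admissible. Finally, $\nabla Su_0=S\nabla u_0$ gives $[\nabla^kSu_0]_{k-1}\le M^kk^{k/4}\|u_0\|_{C^{0,1}}$, and the series in \eqref{Z} converges because $k!\ge(k/e)^k$.
\end{proof}

\section{Willmore and surface diffusion flow}

For a function $u$ on $\R^n$ we write $u_i=\partial_iu$, sum over repeated indices, and set
\[
v=\sqrt{1+|\nabla u|^2},\qquad g^{ij}=\delta_{ij}-\frac{u_iu_j}{v^2},\qquad
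H=\operatorname{div}\frac{\nabla u}{v}=\frac{g^{ij}u_{ij}}{v}.
\]
Thus $H$ is the mean curvature of the graph. In the form given by Deckelnick \& Dziuk \cite{DD}, the Willmore flow of graphs is
\begin{equation}\label{W}
u_t+v\,\partial_i\Big(\frac1v\Big(g^{ij}\partial_j(vH)-\frac12H^2u_i\Big)\Big)=0.
\end{equation}
As in \cite{KL} we study this equation in every dimension $n\ge1$. The surface diffusion flow is
\begin{equation}\label{SD}
u_t+\partial_i\big(vg^{ij}\partial_jH\big)=0.
\end{equation}

Let $p=n+6$. The space $X_\infty$ of \cite{KL} consists of the continuous functions on $\R^n\times(0,\infty)$ for which
\[
\|u\|_{X_\infty}=\sup_{t>0}\|\nabla u(t)\|_{L^\infty}
+\sup_{x\in\R^n,\,R>0}R^{\frac2p}\|\nabla^2u\|_{L^p(B_R(x)\times(R^4/2,R^4))}
\]
is finite. The equations and this seminorm are invariant under translations in $x$ and under the scalings
\begin{equation}\label{scaling}
u(x,t)\mapsto\mu^{-1}u(\mu x,\mu^4t),\qquad\mu>0.
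\end{equation}

\begin{theorem}[Koch \& Lamm]\label{main}
There are $\eps,C>0$ with the following property. If $\|u_0\|_{C^{0,1}}<\eps$, then \eqref{W} has an analytic solution $u$ on $\R^n\times(0,\infty)$ with initial value $u_0$ and $\|u\|_{X_\infty}\le C\|u_0\|_{C^{0,1}}$. It is the only weak solution with this initial value in the ball $\{\|u\|_{X_\infty}\le C\eps\}$. For all $k\in\N_0$ and $\alpha\in\N_0^n$ we have
\begin{equation}\label{ana}
\sup_{x\in\R^n,\,t>0}\big|(t^{\frac14}\nabla)^\alpha(t\partial_t)^k\nabla u(x,t)\big|
\le C\|u_0\|_{C^{0,1}}\,2^{|\alpha|+k}(|\alpha|+k)!,
\end{equation}
and the map $u_0\mapsto u\in X_\infty$ is analytic. The same statements hold for \eqref{SD}.
\end{theorem}

To explain what a weak solution is we derive the divergence form of the equations. As usual, $\star$ stands for a linear combination of products of components.

\begin{lemma}\label{rewrite}
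Both \eqref{W} and \eqref{SD} have the form
\begin{equation}\label{div}
u_t+\Delta^2u=N[u]:=f_0[u]+\partial_if_1^i[u]+\partial_i\partial_jf_2^{ij}[u],
\end{equation}
where, with real analytic tensors $A_0,A_1,A_2$ and $A_2(0)=0$,
\[
f_l[u]=A_l(\nabla u)\star\underbrace{\nabla^2u\star\dots\star\nabla^2u}_{3-l\text{ factors}},\qquad l=0,1,2.
\]
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to terms of the type $f_0+\partial_if_1^i$. By the product rule, this type is preserved under multiplication by analytic functions of $\nabla u$. Hence the term with $H^2$ in \eqref{W} is $\equiv0$. Let $h=vH=g^{ij}u_{ij}$ and $\ell=\log v$. The other term is $\partial_i(g^{ij}h_j)-g^{ij}\ell_ih_j$. Here $\partial_i(g^{ij}h_j)\equiv\partial_i\partial_j(g^{ij}h)$, and since $\ell_i=v^{-2}u_ku_{ik}$,
\[
-g^{ij}\ell_ih_j\equiv hg^{ij}\ell_{ij}\equiv v^{-2}u_k\,hg^{ij}u_{ijk}\equiv\tfrac12v^{-2}u_k\,\partial_k(h^2)\equiv0.
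\]
In \eqref{SD} we have directly $\partial_i(vg^{ij}\partial_jH)\equiv\partial_i\partial_j(g^{ij}h)$. So in both cases we may take $f_2^{ij}=(\delta_{ij}\delta_{kl}-g^{ij}g^{kl})u_{kl}$.
\end{proof}

A \emph{weak solution} with initial value $u_0$ is a function $u\in X_\infty$ such that \eqref{div} holds in the sense of distributions and $u(t)\to u_0$ in the sense of distributions as $t\to0$. This includes the solutions of the Duhamel equation considered in \cite{KL}. Below we use only the properties stated in Lemma \ref{rewrite}, so the particular choice of the $A_l$ plays no role.

\subsection{Existence}
For $f\in\A_3$ and $t\in\Sigma$ we take the Duhamel integral along the segment from $0$ to $t$:
\[
Vf(t)=t\int_0^1S(\sigma t)f((1-\sigma)t)\,d\sigma.
\]

\begin{proposition}\label{exist}
There are $\eps>0$ and an analytic map $u_0\mapsto f$ from the ball $\{\|u_0\|_{C^{0,1}}<\eps\}$ to $\A_3$ such that $f=N[Su_0+Vf]$ and $\|f\|_3\le c\|u_0\|_{C^{0,1}}$.
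\end{proposition}

The proposition rests on the following linear estimate.

\begin{lemma}\label{linear}
If $f\in\A_3$, then $Vf$ is admissible and $\|Vf\|_Z\le c\|f\|_3$. Moreover $|Vf|\le c|t|^{1/4}\|f\|_3$, and $(\partial_t+\Delta^2)Vf=f$ for $t>0$.
\end{lemma}

\begin{proof}
Let $F_k=[\nabla^kf]_{k+3}$ and $U_k=[\nabla^kVf]_{k-1}$, so that $\|f\|_3=\sum F_k/k!$. If we put $j$ of $k$ derivatives on the kernel, where $1\le j\le k$, then \eqref{k1} gives
\begin{equation}\label{j}
|t|^{\frac{k-1}4}\big|\nabla^k\,tS(\sigma t)f((1-\sigma)t)\big|
\le M^j\Big(\frac j\sigma\Big)^{\frac j4}(1-\sigma)^{-\frac{k-j+3}4}F_{k-j}.
\end{equation}
We integrate in $\sigma$, with $j$ depending on $\sigma$. For $k\le3$ we take $j=k$. For $k=4$ we take $j=3$ on $(0,\frac12)$ and $j=4$ on $(\frac12,1)$. This shows that $U_1+\dots+U_4\le c(F_0+F_1)$. For $k\ge5$ we take
\[
j=3\ \text{ on }(0,k^{-4}),\qquad j=5\ \text{ on }(k^{-4},k^{-1}),\qquad j=k\ \text{ on }(k^{-1},1).
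\]
On the first two intervals the power of $1-\sigma$ is at most $(1-\frac1k)^{-k/4}\le2$. On the third one $j/\sigma\le k^2$. Hence
\begin{align*}
U_k&\le cF_{k-3}\int_0^{k^{-4}}\frac{d\sigma}{\sigma^{3/4}}
+cF_{k-5}\int_{k^{-4}}^\infty\frac{d\sigma}{\sigma^{5/4}}
+M^kk^{\frac k2}F_0\int_0^1\frac{d\sigma}{(1-\sigma)^{3/4}}\\
&\le c\big(k^{-1}F_{k-3}+kF_{k-5}+M^kk^{\frac k2}F_0\big),
\end{align*}
and therefore
\[
\frac{k^4}{k!}U_k\le c\Big(\frac{F_{k-3}}{(k-3)!}+\frac{F_{k-5}}{(k-5)!}+\frac{M^kk^{4+\frac k2}}{k!}F_0\Big).
\]
Summing over $k$ and using \eqref{Z} and $k!\ge(k/e)^k$, we get $\|Vf\|_Z\le c\|f\|_3$.

By \eqref{k0} the undifferentiated integrand is at most $M|t|^{1/4}(1-\sigma)^{-3/4}F_0$, which gives the bound for $|Vf|$. The integrand is admissible for each $\sigma$, and we have found integrable majorants for all its $x$-derivatives, locally uniformly in $t$. This justifies the differentiation under the integral and shows that $Vf$ is admissible. For $t>0$ we have $Vf(t)=\int_0^tS(t-s)f(s)\,ds$, so the last assertion is Duhamel's principle.
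\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Carrying out the differentiations in \eqref{div} we find
\[
N[u]=A_2(\nabla u)\star\nabla^4u+B_1(\nabla u)\star\nabla^2u\star\nabla^3u+B_2(\nabla u)\star\nabla^2u\star\nabla^2u\star\nabla^2u
\]
with analytic $B_1,B_2$. The Taylor series of $A_2,B_1,B_2$ at $0$ converge absolutely when small elements of the Banach algebra $\A_0$ are inserted. By \eqref{alg}, $N[u]\in\A_3$ is therefore an analytic function of
\[
(\nabla u,\nabla^2u,\nabla^3u,\nabla^4u)\in\A_0\times\A_1\times\A_2\times\A_3
\]
near the origin. Its value and its derivative at the origin vanish, because $A_2(0)=0$. By Lemmas \ref{kernel} and \ref{linear},
\[
G(u_0,f)=f-N[Su_0+Vf]
\]
is an analytic map from a neighborhood of $(0,0)$ in $C^{0,1}\times\A_3$ to $\A_3$, with $G(0,0)=0$ and $D_fG(0,0)=\mathrm{id}$. Under these hypotheses the analytic implicit function theorem \cite[\S15]{De} provides an analytic map $u_0\mapsto f(u_0)$ near $0$ with $f(0)=0$ and $G(u_0,f(u_0))=0$. This map is Lipschitz on a small ball, which gives the estimate.
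\end{proof}

\subsection{Uniqueness}
We now compare an arbitrary small weak solution with one whose second derivatives are bounded pointwise.

\begin{proposition}\label{unique}
There is $\eta>0$ such that two weak solutions $u,\tilde u$ with the same initial value coincide if
\[
\|u\|_{X_\infty}\le\eta,\qquad\|\tilde u\|_{X_\infty}\le\eta\qquad\text{and}\qquad|\nabla^2u|\le\eta t^{-\frac14}.
\]
\end{proposition}

\begin{proof}
Let $w=\tilde u-u$ and $m=\sup_{x,t}t^{-1/4}|w(x,t)|$. The hypotheses and $m$ are invariant under translations and under \eqref{scaling}. Hence every bound for $|w(0,1)|$ in terms of $\eta$ and $m$ is also a bound for $m$. We may therefore restrict ourselves to $0<t\le1$. The constants below do not depend on $\eta\le\frac12$. We set
\[
\lambda=t^{-\frac14}\ge1,\qquad a=|\nabla^2w|,\qquad\kappa=\frac a{\eta\lambda},\qquad\varphi(x)=e^{-\sqrt{1+|x|^2}},
\]
and note that $|\nabla w|\le2\eta$ and $|\nabla\varphi|+|\nabla^2\varphi|\le c\varphi$.

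With $d_l=f_l[\tilde u]-f_l[u]$ we have, for test functions $\psi$ on $\R^n$,
\begin{equation}\label{weak}
\langle w_t,\psi\rangle=-\int\nabla^2w:\nabla^2\psi+\int\big(d_0\psi-d_1\cdot\nabla\psi+d_2:\nabla^2\psi\big).
\end{equation}
We insert $\nabla^2\tilde u=\nabla^2u+\nabla^2w$ into $f_l[\tilde u]$. Since $|\nabla^2u|\le\eta\lambda$, $|A_2(\nabla\tilde u)|\le c\eta$ and $|A_l(\nabla\tilde u)-A_l(\nabla u)|\le c|\nabla w|$, we get
\begin{equation}\label{d}
\begin{aligned}
|d_2|&\le c\eta(a+\lambda|\nabla w|),\\
|d_1|&\le c\eta\lambda(a+\lambda|\nabla w|)+ca^2,\\
|d_0|&\le c\eta\lambda^2(a+\lambda|\nabla w|)+ca^3.
\end{aligned}
\end{equation}

\emph{Step 1: $m\le c\eta$.} By the definition of $X_\infty$, the integral of $\kappa^p$ over the cylinder $B_R(y)\times(R^4/2,R^4)$ is at most $2^pR^{n+4}$. For $R\le1$ we multiply this by $\varphi(y)$ and integrate in $y$ to get $\int_{R^4/2}^{R^4}\int\kappa^p\varphi\le cR^4$. Summing over $R^4=1,\frac12,\frac14,\dots$ gives
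\begin{equation}\label{star}
\int_0^1\!\!\int\lambda^3(1+\kappa^p)\varphi\,dx\,dt\le c.
\end{equation}
Moreover, \eqref{d} implies
\begin{equation}\label{crude}
a+|d_0|+|d_1|+|d_2|\le c\eta\lambda^3(1+\kappa^3).
\end{equation}
Fix $0\le\psi\in C_c^\infty(B_1(0))$ with $\int\psi=1$ and integrate \eqref{weak} over $(0,1)$. Since $w(t)\to0$ as $t\to0$, \eqref{star} and \eqref{crude} give $|\int w(\cdot,1)\psi|\le c\eta$. As $|\nabla w|\le2\eta$, it follows that $|w(0,1)|\le c\eta$. Thus $m\le c\eta$, and we may assume that $m\le1$.

\emph{Step 2: the energy inequality.} Let $E(t)=\int w^2\varphi\,dx$, so that $E(t)\le ct^{1/2}$ by Step 1. Since $p\ge6$, \eqref{weak}, \eqref{star} and \eqref{crude} show that $z=\sqrt\varphi\,w$ lies in $L^2(t_0,1;H^2)$, with $z_t\in L^2(t_0,1;H^{-2})$, for every $t_0>0$. For such $z$ one sees by mollification that $\|z\|_{L^2}^2$ is absolutely continuous with derivative $2\langle z_t,z\rangle$. So $\frac12E'$ is the right hand side of \eqref{weak} with $\psi=\varphi w$.

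Put $D=a+\lambda|\nabla w|+\lambda^2|w|$. Then
\[
|\psi|\le\lambda^{-2}D\varphi,\qquad|\nabla\psi|\le c\min\{\eta,\lambda^{-1}D\}\varphi,\qquad|\nabla^2\psi|\le cD\varphi.
\]
By \eqref{d} the second integrand in \eqref{weak} is at most $c(\eta D^2+a^3|w|)\varphi$. Applying Young's inequality to the first one, we obtain
\[
\tfrac12E'\le\int\Big(-\tfrac34a^2+c|\nabla w|^2+cw^2+c\eta D^2+ca^3|w|\Big)\varphi.
\]
From $\int|\nabla w|^2\varphi=-\int w\Delta w\,\varphi+\frac12\int w^2\Delta\varphi$ we get
\[
\int|\nabla w|^2\varphi\le c\int(a|w|+w^2)\varphi,\qquad\text{and hence}\qquad
\int D^2\varphi\le c\int a^2\varphi+\frac ctE.
\]
For small $\eta$, Young's inequality now gives
\[
E'\le-\int a^2\varphi+\Big(c_1+\frac1{4t}\Big)E+c_1\int a^3|w|\varphi
\]
with a constant $c_1$ independent of $\eta$. Distinguishing whether $c_1a|w|\le1$ or not, and using $|w|\le m/\lambda$, we have
\[
c_1a^3|w|\le a^2+a^2(c_1a|w|)^{p-2}\le a^2+c\eta^pm^{p-2}\lambda^2\kappa^p.
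\]
Therefore
\[
\frac d{dt}\big(t^{-\frac14}e^{-c_1t}E\big)\le c\eta^pm^{p-2}\int\lambda^3\kappa^p\varphi.
\]
Since $t^{-1/4}E(t)\to0$ as $t\to0$, we conclude from \eqref{star} that $E(1)\le c\eta^pm^{n+4}$.

\emph{Step 3: $m=0$.} Let $r=|w(0,1)|\le1$. Since $|\nabla w|\le1$, we have $|w(\cdot,1)|\ge r/2$ on $B_{r/2}(0)$, and so $r^{n+2}\le cE(1)$. By Step 2 and the invariance noted at the beginning,
\[
m^{n+2}\le c\eta^pm^{n+4}\le c\eta^pm^{n+2}.
\]
For small $\eta$ this forces $m=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Let $f$ be given by Proposition \ref{exist} and set $u=Su_0+Vf$. By Lemmas \ref{kernel} and \ref{linear}, $u$ is a smooth solution of \eqref{div} for $t>0$, it converges uniformly to $u_0$ as $t\to0$, and $\|u\|_Z\le c\|u_0\|_{C^{0,1}}$. Since $p=n+6$, every admissible function $g$ satisfies
\[
\|g\|_{X_\infty}\le[\nabla g]_0+c[\nabla^2g]_1\le c\|g\|_Z.
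\]
This gives the bound for $\|u\|_{X_\infty}$. It also shows that the linear map $(u_0,f)\mapsto Su_0+Vf$ is bounded with values in $X_\infty$, so $u$ depends analytically on $u_0$.

The bound for $\|\nabla u\|_0$ implies
\[
|\nabla^{j+1}u(x,\tau)|\le c\|u_0\|_{C^{0,1}}\,j!\,|\tau|^{-\frac j4}\qquad(\tau\in\Sigma,\ j\ge0).
\]
Hence the Taylor series of $u(\cdot,\tau)$ at any $x_0\in\R^n$ converges locally uniformly on $\{(x,\tau)\in\C^n\times\Sigma:|x-x_0|<|\tau|^{1/4}\}$, and it represents $u$ for real $x$. Its terms are holomorphic in $(x,\tau)$, so $u$ is analytic in space and time. For $t>0$ the function $\zeta\mapsto\nabla^\alpha\nabla u(x,te^\zeta)$ is holomorphic near the disc $|\zeta|\le1$, because $1<\frac\pi3$. Its $k$-th derivative at $0$ is $(t\partial_t)^k\nabla^\alpha\nabla u(x,t)$. Cauchy's estimate gives
\[
t^{\frac{|\alpha|}4}\big|(t\partial_t)^k\nabla^\alpha\nabla u(x,t)\big|\le c\|u_0\|_{C^{0,1}}\,e^{\frac{|\alpha|}4}\,|\alpha|!\,k!,
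\]
which implies \eqref{ana}.

Finally we fix $C$ so large that the two estimates of the theorem hold and $[\nabla^2u]_1\le C\|u_0\|_{C^{0,1}}$. Then we decrease $\eps$ until $C\eps\le\eta$. The uniqueness statement follows from Proposition \ref{unique}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{CHN} K.~Chen, R.~Hu and Q.-H.~Nguyen, \emph{Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry}, arXiv:2407.05313.

\bibitem{DG} G.~Da Prato and P.~Grisvard, \emph{Equations d'\'evolution abstraites non lin\'eaires de type parabolique}, Ann. Mat. Pura Appl. \textbf{120} (1979), 329--396.

\bibitem{DD} K.~Deckelnick and G.~Dziuk, \emph{Error analysis of a finite element method for the Willmore flow of graphs}, Interfaces Free Bound. \textbf{8} (2006), 21--46.

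\bibitem{De} K.~Deimling, \emph{Nonlinear functional analysis}, Springer, Berlin, 1985.

\bibitem{GGK} Y.~Giga, M.~G\"o\ss wein and S.~Katayama, \emph{Large time behavior of exponential surface diffusion flows on $\R$}, arXiv:2411.17175.

\bibitem{GS} Y.~Giga and O.~Sawada, \emph{On regularizing-decay rate estimates for solutions to the Navier--Stokes initial value problem}, in: Nonlinear analysis and applications, Kluwer, Dordrecht, 2003, 549--562.

\bibitem{KL} H.~Koch and T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--235; arXiv:0902.1488.

\bibitem{KL2} H.~Koch and T.~Lamm, \emph{Parabolic equations with rough data}, Math. Bohem. \textbf{140} (2015), 457--477.

\bibitem{Ma} K.~Masuda, \emph{On the analyticity and the unique continuation theorem for solutions of the Navier--Stokes equation}, Proc. Japan Acad. \textbf{43} (1967), 827--832.

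\bibitem{Na} M.~Nagumo, \emph{Eine hinreichende Bedingung f\"ur die Unit\"at der L\"osung von Differentialgleichungen erster Ordnung}, Japan. J. Math. \textbf{3} (1926), 107--112.

\bibitem{WGX} C.~Wang, Y.~Gao and X.~Xue, \emph{Joint space-time analyticity of mild solutions to the Navier--Stokes equations}, arXiv:2112.03079.

\end{thebibliography}
\end{document}
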